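# Removing the logarithmic drift from crosscap estimates of the Luttinger parameter in Rydberg arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The crosscap overlap of a Rydberg ring measures the Luttinger parameter $K$, but in its present form it needs an even number of density-wave periods and misplaces Berezinskii-Kosterlitz-Thouless (BKT) transitions by an amount of order $1/\ln^2N$. We remove the first restriction and use the excluded rings to correct the second. Within sine-Gordon theory we obtain the overlap for general wave vector and ring length. For an odd number of periods it is nonzero and measures the dislocation fugacity. This gives closed formulas for $K$ in terms of ground-state overlaps, with no fitted parameter. They reduce the shift to $O(1/\ln^5N)$ on the whole boundary between the floating and disordered phases, and to $O(1/\ln^4N)$ at the crystalline end of a commensurate line of period $p\ge5$. Adding one thermal quantity cancels the logarithms to all orders, on the disordered side for general $p$ and on the crystalline side for even $p$. The underlying identity among three crosscap overlaps is proved exactly, at every even size, for the spin-1 XY chain with single-ion anisotropy.

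## I. Introduction

Many gapless one-dimensional systems reduce at low energy to a free compact boson, the Tomonaga-Luttinger liquid [1]. The Luttinger parameter $K$ sets its scaling dimensions, and a BKT transition occurs when $K$ makes an allowed cosine perturbation marginal [2]. This is also where $K$ is hardest to measure, because finite-size corrections decay only logarithmically.

Tan *et al.* [3] showed that $K$ can be read from one ground state of a ring of $N$ sites. Contracting antipodal sites in pairs [4] gives a crosscap overlap $A_N$ and the estimate $K_N=A_N^{-4}$. Its thermal counterpart is the Klein-bottle ratio [5,6], which has been applied to clock models [7].

Rydberg chains melt through a floating phase that is a Luttinger liquid [8]. Liao, Yang and Zhang [9] studied this phase with crosscap overlaps and Friedel oscillations. On the period-five line they located two BKT points from $K_N=1/8$ and $K_N=2/25$, extrapolating with polynomials in $1/N$. Zuo *et al.* [10] used analogous thresholds in a prism array, with a logarithmic extrapolation.

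Two limitations remain. First, rings with an odd number of periods are discarded, since their overlap vanishes in the Gaussian theory [9,11]. Second, the marginal operators are left uncorrected. In Ref. [9] the crosscap window $2.8244<\Delta/\Omega<2.8278$ for the critical phase does not overlap the Friedel window $2.8216<\Delta/\Omega<2.8234$.

In this paper we show that rings incompatible with the density wave contain the information needed to correct the compatible ones. The resulting criteria are the following.

| Transition | Input | Criterion | Finite-size shift |
|---|---|---|---|
| either | one overlap | $K_N=K_c$ [9,10] | $\propto1/\ln^2N$ |
| disordered side | two overlaps | Eq. (23) | $O(1/\ln^5N)$ |
| crystalline side, $p\ge5$ | three overlaps | Eq. (26) | $O(1/\ln^4N)$ |
| disordered side | overlaps, Klein-bottle ratio | Eq. (24) | power of $1/N$ |
| crystalline side, even $p$ | overlap, Klein-bottle ratios | Eq. (27) | power of $1/N$ |

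We build on several earlier ideas. Conformal perturbation theory for crosscap overlaps, including the first-order term in the vacuum sector, is due to Zhang *et al.* [12]. The use of the hidden SU(2) symmetry to cancel logarithms comes from level spectroscopy [13], which applies it to excited levels. Ueda and Oshikawa [14] read both running couplings from such levels. Morita [15] has used Klein-bottle partition functions to locate a four-state Potts point. The criteria obtained here need no identification of excited levels, no conserved particle number and no commensurability.

The Rydberg results are field-theoretic. They assume the sine-Gordon description that also underlies the thresholds of Ref. [9]. The result of Sec. III B is an exact lattice theorem. No simulations are reported.

Section II sets up the theory and evaluates the required integrals. Section III derives the crosscap identity, tests it on the spin-1 chain, and treats the commensurate and incommensurate lines of the Rydberg chain. Section IV concludes.

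## II. Model and Methods

### A. Model Hamiltonian

We consider a ring with an even number $N$ of atoms,

$$
\hat H=\sum_i\Big(\frac\Omega2\hat\sigma_i^x-\Delta\hat n_i\Big)+\sum_{i<j}\frac{C_6}{r_{ij}^6}\hat n_i\hat n_j. \tag{1}
$$

In the floating phase the density is modulated as $\cos(2\pi j/p-2\phi)$, where $p$ need not be an integer. Let $\theta$ be the field dual to $\phi$. The operator $e^{im\theta+2iq\phi}$ has dimension $m^2/4K+Kq^2$. A ring holding $M$ periods has

$$m=M-N/p,$$

which we call the misfit. The ground state has $|m|\le1/2$.

There are two perturbations of the form $\cos\chi$, each with a dimension $d$:

- *Dislocations* change $M$ by one. They have $\chi=\theta$ and $d=1/4K$.
- *Pinning* acts on a line of integer $p$. It has $\chi=2p\phi$ and $d=p^2K$.

When one is marginal, the other has dimension $p^2/8$ and is irrelevant for $p\ge5$. Rescaling to length $2\pi$ and unit velocity, we therefore have

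$$
H=H_0-\frac{y}{2\pi}\int_0^{2\pi}d\sigma\,\cos\chi,\qquad \epsilon\equiv d-2. \tag{2}
$$

Here $H_0$ is Gaussian, $e^{\pm i\chi}$ have unit two-point normalization, and $y\propto N^{2-d}$. A shift of $\chi$ by $\pi$ makes $y>0$. Irrelevant operators add negative powers of $N$, which we omit throughout.

### B. Crosscap method

For the normalized ground state $\Psi_N$, define

$$
A_N=|\langle\mathcal C|\Psi_N\rangle|,\qquad |\mathcal C\rangle=\bigotimes_{i=1}^{N/2}\big(|00\rangle+|11\rangle\big)_{i,i+N/2}. \tag{3}
$$

This state identifies antipodal points, preserving $\phi$ and reversing $\theta$. In the continuum it contains the sectors with even $M$ and $q=0$, each with coefficient $K^{-1/4}$ [3]. The misfit only shifts the zero mode. Since $\hat H$ is real, the contraction glues the path integral to itself without a seam, and the same state applies when $y\ne0$ [12].

We write $A_e$ and $A_o$ for the overlaps at zero misfit with even and odd $M$. Section III C explains how to obtain them from the available rings.

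We also use the Klein-bottle ratio

$$
g(\beta)=\lim_{L\to\infty}\frac{\mathrm{Tr}_{2L}\big(\hat\Pi e^{-\beta\hat H/2}\big)}{\mathrm{Tr}_L\,e^{-\beta\hat H}}, \tag{4}
$$

where $\hat\Pi$ is a spatial reflection and the subscript is the ring length. It equals a squared ground-state crosscap overlap on a circle of length $v\beta$, with $v$ the velocity [5,12]. This crosscap reverses $\phi$, preserves $\theta$, and contains the even $q$ with coefficient $(2\sqrt K)^{1/2}$ [3,6].

Relative to $\chi$ there are three elementary crosscaps,

$$
|\Gamma_\pm\rangle=\sum_{n\in\mathbb Z}(\pm1)^ne^{\mathcal S}|n\rangle,\qquad|\Gamma_0\rangle=e^{-\mathcal S}|0\rangle. \tag{5}
$$

Here $|n\rangle$ is created by $e^{in\chi}$, and $\mathcal S=\sum_{k>0}(-1)^k\alpha_{-k}\bar\alpha_{-k}/k$ is built from the oscillators of $\chi$. The states $\Gamma_\pm$ reflect $\chi$ about $0$ and $\pi$, while $\Gamma_0$ preserves it. Let $a_\pm$ and $a_0$ be their overlaps with the ground state of Eq. (2) at zero misfit. Then

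$$
\begin{aligned}
\text{dislocations:}&\quad A_e\pm A_o=K^{-1/4}a_\pm,&& g=2\sqrt K\,a_0^2,\\
\text{pinning:}&\quad A_e=K^{-1/4}a_0,&& g_\pm=2\sqrt K\,a_\pm^2\quad(p\text{ even}).
\end{aligned}\tag{6}
$$

The two ratios $g_\pm$ belong to reflections about a site and about a bond. These fix $\chi=0,p\pi$ and $\chi=\pi,(p+1)\pi$, respectively, so for even $p$ each selects one of $\Gamma_\pm$.

### C. Perturbation theory

The normalized overlap is the limit, as $T\to\infty$, of the partition function on a capped cylinder $0<\tau<T$ divided by the square root of that on $-T<\tau<T$. Each insertion of $e^{\pm i\chi}$ carries $(y/4\pi)\,d\tau\,d\sigma$.

For two insertions at angular separation $\sigma$, put $t=\tau_1-\tau_2$, $s=\tau_1+\tau_2$ and

$$
P=2(\cosh t-\cos\sigma),\quad Q=2(\cosh s+\cos\sigma),\quad R=P+Q=4\cosh\tau_1\cosh\tau_2.
$$

Below, $\langle\cdot\rangle$ is the average over $\sigma$, and $\iint$ runs over $\tau_1,\tau_2>0$.

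A charge at $(\tau,\sigma)$ has an image at $(-\tau,\sigma+\pi)$. For dislocations the image has the opposite sign. An insertion then has weight $e^{\mp2dm\tau}(2\cosh\tau)^{-d}$. A pair has the further factor $(P/Q)^d$ for equal charges and $(Q/P)^d$ for opposite charges.

Odd $M$ requires an odd number of insertions. For $|m|<1/2$ this gives

$$
A_N=K^{-1/4}b(m)\,y+O(y^3)\qquad(M\text{ odd}), \tag{7}
$$

$$
b(m)=\int_0^\infty\frac{\cosh(2dm\tau)}{(2\cosh\tau)^d}\,d\tau=\frac{\Gamma(\frac d2+dm)\,\Gamma(\frac d2-dm)}{4\,\Gamma(d)}. \tag{8}
$$

In particular $b(0)=\frac14[1-\epsilon+O(\epsilon^2)]$. The poles at $m=\pm1/2$ mark the avoided crossings between neighboring $M$.

At second order, the norm subtracts $P^{-d}$ for pairs on the same side of $\tau=0$, and $Q^{-d}$ for pairs on opposite sides. For even $M$ the relative correction to $A_N$ is therefore $\frac{y^2}4\iint\langle G\rangle$, with

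$$
G=\Big[\Big(\frac1P-\frac1R\Big)^d-P^{-d}\Big]\cosh2dmt+\Big[\Big(\frac1Q-\frac1R\Big)^d-Q^{-d}\Big]\cosh2dms. \tag{9}
$$

For pinning the image has the same sign, and only neutral pairs contribute, with weight $(R/PQ)^d$. The field $\chi$ winds $w=N-pM$ times, and $w$ is even when $M$ is even. The relative correction is $\frac{y^2}4\iint\langle F\cos w\sigma\rangle$, with

$$
F=(1/P+1/Q)^d-P^{-d}-Q^{-d}. \tag{10}
$$

Both integrals converge for $d$ slightly below 2, where we evaluate them.

### D. Evaluation of the integrals

An integrand symmetric under $P\leftrightarrow Q$ satisfies $\iint=\frac14\iint_{\mathbb R^2}$. We also use $\langle1/P\rangle=1/(2|\sinh t|)$ and $\int_{\mathbb R}d\tau_2/R=t/(2\sinh t)$ at fixed $t$.

*Zero winding.* Let $c=\frac14\iint\langle F\rangle$. The difference $F-d\,P^{1-d}/Q$ is uniformly integrable near $d=2$ and vanishes there. Hence $c=\frac d4\Phi+O(\epsilon)$, with $\Phi=\iint\langle P^{1-d}/Q\rangle$.

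Split $\Phi$ at $|t|=t_0\ll1$. In the outer part set $d=2$ and $z_i=\tanh\tau_i$. Integrating over $z_1>z_2+t_0(1-z_2^2)$ in the unit square gives

$$\Phi_>=\frac12\int\frac{z_1\,dz_1dz_2}{z_1^2-z_2^2}=\frac{1-\ln2t_0}{4}.$$

In the inner part $P\simeq t^2+\sigma^2$ and $\int_0^\infty ds/Q\simeq1/2$, so

$$\Phi_<=\frac{\Gamma(d-\frac32)}{4\sqrt\pi\,\Gamma(d-1)}\int_0^{t_0}t^{3-2d}dt=-\frac1{8\epsilon}+\frac{\ln2t_0}4+O(\epsilon).$$

The dependence on $t_0$ cancels, leaving

$$
c=-\frac1{16\epsilon}+\frac3{32}+O(\epsilon). \tag{11}
$$

*Dislocations with even $M$.* Regard $z_i=\cos\vartheta_i$ as coordinates on a sphere. The measure $d\tau_1d\tau_2/R^2$ on $\mathbb R^2$ has mass $1/4$ and describes two independent uniform points. If $\gamma$ is their separation, then $\eta=P/R=\sin^2(\gamma/2)$ is uniform on $[0,1]$. Write $\bar\eta=1-\eta$.

At $m=0$ we have $F+G-2R^{-d}=R^{-d}f(\eta)$, where

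$$f=(\eta\bar\eta)^{-d}-2\eta^{-d}-2\bar\eta^{-d}+(\bar\eta/\eta)^d+(\eta/\bar\eta)^d-2.$$

This function is integrable near $d=2$. At $d=2$ it vanishes identically, and $\partial_df=-4\ln\eta/\bar\eta-4\ln\bar\eta/\eta$, whose integral is $4\pi^2/3$. Since $\iint R^{-d}=b(0)^2$,

$$
\ln(a_+a_-a_0^2)=\frac{y^2}2\iint\langle R^{-d}f\rangle=\Big[\frac{\pi^2}{24}\epsilon+O(\epsilon^2)\Big]y^2 \tag{12}
$$

at order $y^2$.

The dependence on $m$ is finite at $d=2$, where the brackets in Eq. (9) become $R^{-2}-2/PR$ and $R^{-2}-2/QR$. The $R^{-2}$ terms factorize, and the others reduce to one integral over $t$. For even $M$,

$$
A_N=K^{-1/4}\Big\{1+\Big[\frac{b(m)^2}2-c-\frac{h(m)}8+O(\epsilon)\Big]y^2\Big\},\qquad
h(m)=\int_0^\infty\frac{t\,(\cosh4mt-1)}{\sinh^2t}\,dt. \tag{13}
$$

*Winding two.* For $w=\pm2$, the coefficient $c$ is replaced by $c+D$, with $D=-\frac18\iint_{\mathbb R^2}\langle F\sin^2\sigma\rangle$.

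At fixed $\gamma$, average over the position of the pole, described by polar angles $(\vartheta_1,\alpha)$ about the first point. The law of sines gives $\sin^2\sigma=\sin^2\gamma\sin^2\alpha/(1-z_2^2)$. By symmetry, $1-z_2^2$ may be replaced by $1-z_2$ inside the average. The average over $\alpha$ is then $\sin^2\gamma/(1-z_1\cos\gamma+|z_1-\cos\gamma|)$. Averaging over $z_1$ gives

$$W(\eta)=-\eta\ln\eta-\bar\eta\ln\bar\eta.$$

At $d=2$, $F=2/(R^2\eta\bar\eta)$, so $D=-\frac1{16}\int_0^1d\eta\,W/\eta\bar\eta=-\pi^2/48$. Differentiating Eq. (10) and using $P\leftrightarrow Q$,

$$
\partial_dD\big|_{2}=\frac12\iint_{\mathbb R^2}\Big\langle\frac{\sin^2\sigma\ln P}{PR}\Big\rangle+\frac1{16}\int_0^1W\ln\eta\,\Big(\frac2{\bar\eta}+\frac1{\bar\eta^2}\Big)d\eta.
$$

The second term equals $-3\zeta(3)/16$. For the first, integrate by parts in $\sigma$ and insert $\ln P=t-2\sum_{n\ge1}e^{-nt}\cos(n\sigma)/n$ for $t>0$:

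$$
\Big\langle\frac{\sin^2\sigma\ln P}P\Big\rangle=-\frac14\langle\cos\sigma\ln^2P\rangle=\frac{(t-1)e^{-t}}2-\sinh t\,\ln(1-e^{-2t}).
$$

Multiplying by $t/(2\sinh t)$ and integrating over $t>0$ gives $\zeta(3)/4-\pi^2/48$. Thus

$$
D=-\frac{\pi^2}{48}\Big[1+\Big(1-\frac{3\zeta(3)}{\pi^2}\Big)\epsilon+O(\epsilon^2)\Big]. \tag{14}
$$

### E. Renormalization group

We use the following known form of the sine-Gordon flow [16]. There are running couplings $\lambda_\parallel$ and $\lambda_\perp$, equal to $\epsilon$ and $y$ at lowest order, such that

$$
\frac{d\lambda_\parallel}{d\ln N}=-\frac{\lambda_\perp^2}{1-\lambda_\parallel/2},\qquad
\frac{d\lambda_\perp}{d\ln N}=-\frac{\lambda_\parallel\lambda_\perp}{1-\lambda_\parallel/2},
$$

$$
I\equiv\frac{\lambda_\parallel^2-\lambda_\perp^2}4=\Big(1-\frac2d\Big)^2. \tag{15}
$$

In the critical phase, $d$ is the dimension in the thermodynamic limit. Along a generic path, $I$ changes sign linearly at the BKT point and is negative on the gapped side. We write $\lambda=\max(|\lambda_\parallel|,|\lambda_\perp|)$. On the separatrix $\lambda\simeq1/\ln N$.

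Universal finite-size quantities are power series in these couplings. A relation among them can therefore be fixed at $d<2$ and small $y$, and it then holds on both sides of the transition.

For $I=-\kappa^2/4$, the flow gives $\lambda_\parallel\simeq\kappa\cot[\kappa\ln(N/N_0)]$. The condition $K_N=K_c$ means $\lambda_\parallel=O(\lambda^2)$, so it is met at

$$
I\simeq-\frac{\pi^2}{16\ln^2N}. \tag{16}
$$

Asymptotically, threshold crossings lie inside the gapped phases, and no polynomial in $1/N$ describes their drift.

## III. Results

### A. Crosscap identity at a BKT transition

Choose $H_0$ with $d=2$ and move the rest of the kinetic term into the perturbation. This leaves the physical overlaps unchanged. The theory then has SU(2)$_1$ currents, with $e^{\pm i\chi}\propto J^\pm\bar J^\mp$. On the separatrix the perturbation is proportional to $\mathbf J\cdot\bar{\mathbf J}$ and commutes with the total spin $\mathbf J_0+\bar{\mathbf J}_0$ [13].

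The sectors built on the states $|n\rangle$ form the subspace $J_0^z+\bar J_0^z=0$ of the product of the two vacuum modules. The ground state descends from the nondegenerate vacuum, so it is a singlet.

Let $|1\rangle\rangle$ be the SU(2) crosscap state [17] with unit vacuum coefficient, defined by

$$[J_k^a+(-1)^k\bar J^a_{-k}]\,|1\rangle\rangle=0.$$

Set $|a\rangle\rangle=e^{i\pi J_0^a}|1\rangle\rangle$ for $a=x,y,z$.

The states $|1\rangle\rangle$ and $|z\rangle\rangle$ exchange $e^{i\chi}$ with $e^{-i\chi}$ and differ by $(-1)^n$. They are $\Gamma_+$ and $\Gamma_-$ in some order. In $|x\rangle\rangle$ the gluing of $J^z$ has the opposite sign, so its component with $J_0^z+\bar J^z_0=0$ is $\Gamma_0$.

A global rotation takes $|z\rangle\rangle$ to $|x\rangle\rangle$ and fixes the ground state. Hence $a_0$ equals one of $a_\pm$. At first order, Eqs. (6) and (7) give $a_\pm/a_0=1+(\lambda_\parallel\pm\lambda_\perp)/4$. On the BKT separatrix $\lambda_\parallel=\lambda_\perp>0$, and therefore

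$$
a_-=a_0\qquad\text{to all orders in }1/\ln N. \tag{17}
$$

This provides an independent check of Sec. II D. For general $H_0$, the ratios are $e^{\xi_\pm}=\sqrt{d/2}\,a_\pm/a_0$, with

$$\xi_\pm=\tfrac12\ln(d/2)\pm b(0)y-[2c+O(\epsilon)]y^2.$$

Equation (11) gives $\xi_+\xi_-=\frac14\ln^2(d/2)+\epsilon y^2/64$ through cubic order. It follows that

$$
I=4\xi_+\xi_-(1-\xi_+-\xi_-)+O(\lambda^4), \tag{18}
$$

so $I$ vanishes with $\xi_-$, as Eq. (17) requires. The $\epsilon y^2$ terms in Eq. (18) cancel only if the constant in Eq. (11) is $3/32$.

### B. Spin-1 XY chain with single-ion anisotropy

The second benchmark of Ref. [9] is

$$
\hat H=\frac Y2\sum_l(\hat S_l^z)^2-\frac X2\sum_l\hat e_l,\qquad \hat e_l=\hat U_l^+\hat U_{l+1}^-+\text{H.c.},
$$

where $\hat U^\pm$ shift $S^z=\mu\in\{0,\pm1\}$ by one with unit amplitude. Contract antipodal sites of a ring with one of the pair states

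$$\sum_\mu|\mu,-\mu\rangle,\qquad\sum_\mu(-1)^\mu|\mu,-\mu\rangle,\qquad\sum_\mu|\mu,\mu\rangle,$$

and call the resulting signed overlaps $A_e$, $A_o$ and $A_*$.

Here $\chi/2\pi$ is the height whose gradient is $S^z$. The first two contractions reflect $\chi$ about $0$ or $\pi$, according to the parity of the half-chain magnetization. The third preserves $\chi$ and plays the role of $\sqrt g$. On an SU(2)-symmetric line, the argument above predicts that one of $A_e\pm A_o$ equals $2A_*$.

**Theorem.** For every even $N\ge4$, $X>0$ and real $Y$, the ground state with total $S^z=0$ satisfies

$$
A_e+A_o=2A_*. \tag{19}
$$

*Proof.* Let $\omega$ be a set of disjoint noncrossing chords between sites of the ring. Let $|\omega\rangle$ carry $|{+}{-}\rangle+|{-}{+}\rangle$ on each chord and $|0\rangle$ elsewhere. Then $(\hat S_l^z)^2$ is diagonal on these states, and $\hat e_l$ does one of four things:

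- It creates a chord on two empty sites.
- It moves an endpoint to the adjacent empty site.
- It removes the chord $(l,l+1)$, with a factor 2.
- It joins two different chords ending at $l$ and $l+1$.

The span of the $|\omega\rangle$ is thus invariant under $\hat H$. The off-diagonal elements of $\hat H$ are nonpositive and connect the sector $S^z=0$. By the Perron-Frobenius theorem, the ground state is the normalized limit of $e^{-T\hat H}|0\cdots0\rangle$, so it lies in this span. It suffices to prove Eq. (19) for each $|\omega\rangle$.

All three overlaps vanish unless the occupied sites come in antipodal pairs. In that case label them $1,\dots,2n$ around the ring. Antipodal links join $i$ to $i+n$. Chords join labels of opposite parity, because they do not cross.

Chords and links form $\ell$ alternating loops. If the spin flips across both chords and links, each loop has two assignments. Hence $A_e=2^\ell$ and $A_o=(-1)^n2^\ell$.

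For $A_*$ the spin flips across chords only. A loop has two assignments if it contains an even number of chords, and none otherwise. If $n$ is even, links preserve the parity of the label, so every loop has an even number of chords and $A_*=2^\ell$. If $n$ is odd, some loop contains an odd number of the $n$ chords, and $A_*=0$. In both cases Eq. (19) holds. ∎

The theorem agrees with the known hidden SU(2) symmetry of this chain [18]. Because $|\lambda_\parallel|=|\lambda_\perp|$ for all $Y$, both couplings vanish together at $Y_c$ and the drift (16) is absent. This explains the nearly pure $1/N^2$ convergence found for this benchmark in Ref. [9]. The same convergence should not be expected at a generic BKT point.

For rotor chains without this extra symmetry, Eq. (17) gives $A_e-|A_o|=2A_*$. This is a BKT criterion free of logarithms that uses a single wave function.

### C. BKT transitions in the Rydberg chain

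We begin with the boundary of the disordered phase. Define

$$
r=\frac{A_o}{A_e},\qquad u=\frac8{(A_e^2-A_o^2)^2}. \tag{20}
$$

At lowest order $1-u=\lambda_\parallel/2$ and $r=\lambda_\perp/4$. Thus $I$ is a power series in $1-u$ and $r^2$, and it equals $(1-u)^2$ at $r=0$. Through cubic order only the coefficients of $r^2$ and $(1-u)r^2$ remain to be found.

At order $y^2$, Eqs. (7) and (13) give $u=(2/d)\{1+[4c+O(\epsilon)]y^2\}$. With Eq. (11),

$$
(1-u)^2-I=\frac{y^2}4\Big[1-\frac52\epsilon+O(\epsilon^2)\Big]. \tag{21}
$$

The quantity $4ur^2=(8/d)\,b(0)^2y^2$ has the same expansion. This fixes both coefficients:

$$
\boxed{(1-8K)^2=(1-u)^2-4ur^2+O(\lambda^4).} \tag{22}
$$

Here $K\le1/8$ is the value in the thermodynamic limit, while the right side refers to one length scale. At the transition, the error in $K$ falls from order $1/\ln N$ to $O(1/\ln^2N)$.

The transition itself can be located one order more accurately. The left side of Eq. (12) is independent of the choice of $H_0$, is even in $\lambda_\perp$, and vanishes at $\lambda_\perp=0$. It therefore equals $\frac{\pi^2}{24}\lambda_\parallel\lambda_\perp^2+O(\lambda^4)$. On the separatrix, insert $a_0=a_-$ and $\lambda_\parallel=\lambda_\perp=4r+O(r^2)$. Equation (6) then gives

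$$
\boxed{(A_e+A_o)(A_e-A_o)^3=8\Big(1+\frac{8\pi^2}3r^3\Big)+O(r^4).} \tag{23}
$$

Setting $A_o=0$ recovers the criterion $A_e^4=8$ of Ref. [9]. Near the separatrix, the difference between the two sides is proportional to $\lambda_\parallel-\lambda_\perp\sim I/\lambda$. Dropping the remainder therefore moves the root by $I=O(1/\ln^5N)$, to be compared with Eq. (16).

The remaining logarithms disappear if $g$ is also computed. Equations (6) and (17) at $K=1/8$ give

$$
\boxed{(A_e-A_o)^2=4\,g(\beta),\qquad v\beta=N.} \tag{24}
$$

By Eq. (18) this root is simple, so only irrelevant operators displace it.

The velocity need not be known. Euclidean rotation invariance makes the ground-state energy per site $E_N/N$ at zero misfit the same function of $N$ as the free energy per site is of $v\beta$. One chooses $\beta$ so that these two are equal.

#### 1. Along the commensurate line

Let $p\ge5$ be an integer and $N$ a multiple of $2p$, so that $A_e=A_N$. Take a nearby even length $N'$ with odd $M$ and misfit $m'$. Equation (7) gives

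$$
A_o=\frac{b(0)}{b(m')}A_{N'}\,[1+O(r^2)], \tag{25}
$$

with $b$ evaluated at $d=A_N^4/4$. This choice of $d$ is exact at $\lambda_\perp=0$, which accounts for the stated error.

For $p=5$ one may take $N'=N\pm4$ and $|m'|=1/5$. Equation (25) is accurate enough for Eq. (22), whose zero has a shift $O(1/\ln^4N)$. The full accuracy of Eqs. (23) and (24) needs $A_o$ at zero misfit. For even $p$ this is $A_{N+p}$. For odd $p$ it follows from the interpolation described in Sec. III C 2.

At the crystalline end of the line, use the rings $N\pm2$. They have $|m|=2/p<1/2$, so $M$ stays even and $w=\pm2$. Now put $u=2A_N^4/p^2$. Then $u=(2/d)(1+4cy^2)$, and Eq. (21) holds again. Also

$$\ln\frac{A_N^2}{A_{N+2}A_{N-2}}=-2Dy^2.$$

Eliminating $y^2$ with Eq. (14), and using $u=1-\epsilon/2+O(\epsilon^2)$ at $y=0$, we obtain

$$
\boxed{\Big(1-\frac2{p^2K}\Big)^2=(1-u)^2-\frac6{\pi^2}\,u^{\,7-6\zeta(3)/\pi^2}\ln\frac{A_N^2}{A_{N+2}A_{N-2}}+O(\lambda^4).} \tag{26}
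$$

The zero of the right side with $u<1$ locates the second BKT point with a shift $O(1/\ln^4N)$. For even $p$, Eqs. (6) and (17) at $K=2/p^2$ give the all-orders criterion

$$
4A_N^2=p^2\min(g_{\rm site},g_{\rm bond}),\qquad v\beta=N. \tag{27}
$$

The odd overlap also tests the BKT scenario itself. The estimate $K_N$ equals $1$ for the empty state and $1/25$ for the symmetric sum of the five classical crystals. It must cross both $1/8$ and $2/25$ between these limits, whatever the nature of the transition. By contrast, Eq. (15) predicts near the disordered boundary

$$
\frac{dK_N}{d\ln N}=\Big(\frac{A_o}{A_e}\Big)^2+O(\lambda^3), \tag{28}
$$

which has no free parameter.

#### 2. Along the incommensurate lines

Equations (7) and (13) describe the overlap across the plateaus of fixed $M$, apart from narrow avoided crossings at $|m|=1/2$. On an odd plateau inside the floating phase, the overlap decays as $N^{2-1/4K}$. On the BKT line it is

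$$
A_N\simeq\frac{8^{1/4}}{4\ln N}\,B_m,\qquad B_m=\frac{2\pi m}{\sin2\pi m}. \tag{29}
$$

At any $p$, one ring with even $M$ and a nearby ring with odd $M$ suffice for Eq. (22). The odd ring gives $A_o$ through Eq. (25). The even ring gives, by Eq. (13),

$$
A_e=A_N\Big\{1+\Big[2h(m)+\frac{1-B_m^2}2\Big]r^2+O(\lambda^3)\Big\}, \tag{30}
$$

where $r$ may be replaced by $A_o/A_N$.

For the lines $p=3.4$ and $p=4.5$ of Ref. [9], take $N$ a multiple of $34$ and $18$, respectively, and $N'=N+4$. Then $m=0$, with $|m'|=3/17$ and $1/9$.

One can also avoid determining $p$. At small $m$, the square bracket in Eq. (30) is $[24\zeta(3)-2\pi^2/3]m^2>0$, while $b(m)$ has its minimum at $m=0$. Consider a cut near the BKT line on which $p$ varies at fixed $N$. Zero misfit occurs at the maxima of $A_N$ on even plateaus and at its minima on odd plateaus. Thus $A_e$ and $A_o$ are the upper and lower envelopes of a single oscillating curve.

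The extrema are $O(1/N)$ apart in parameter space, so interpolating between them costs only a power of $1/N$. Equations (23) and (24) therefore keep their accuracy along the entire melting line, including its intersection with $p=5$. Reference [9] uses only the upper envelope.

## IV. Conclusion

Crosscap overlaps of Rydberg rings measure both couplings of the Kosterlitz flow. Rings with an odd number of periods give the dislocation fugacity, and rings with two extra or missing sites give the pinning strength. Combining them with a compatible ring yields the estimates (22) and (26) for $K$. The shift of the BKT points falls from $1/\ln^2N$ to $O(1/\ln^5N)$ on the disordered side and $O(1/\ln^4N)$ on the crystalline side. With the Klein-bottle ratio, Eqs. (24) and (27) remove every logarithm.

Two questions remain open. We have no all-orders crosscap criterion on the crystalline side for odd $p$, because a reflection there mixes $\Gamma_+$ and $\Gamma_-$. Our formulas are also asymptotic, and we give no new numerical values for the two period-five transitions. The critical window reported in Ref. [9] is narrow, so the second cosine may not yet be negligible at $N\le100$. Equation (28) can test this with the same kind of ground-state calculation already used there.

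## References

[1] T. Giamarchi, *Quantum Physics in One Dimension* (Oxford University Press, 2004).

[2] J. M. Kosterlitz, J. Phys. C **7**, 1046 (1974).

[3] B.-Y. Tan, Y. Zhang, H.-C. Zhang, W. Tang, L. Wang, H.-H. Tu, and Y.-H. Wu, Phys. Rev. Lett. **134**, 076501 (2025).

[4] J. Caetano and S. Komatsu, J. Stat. Phys. **187**, 30 (2022).

[5] H.-H. Tu, Phys. Rev. Lett. **119**, 261603 (2017).

[6] W. Tang, X. C. Xie, L. Wang, and H.-H. Tu, Phys. Rev. B **99**, 115105 (2019).

[7] Z.-Q. Li, L.-P. Yang, Z. Y. Xie, H.-H. Tu, H.-J. Liao, and T. Xiang, Phys. Rev. E **101**, 060105 (2020).

[8] P. Fendley, K. Sengupta, and S. Sachdev, Phys. Rev. B **69**, 075106 (2004); H. Weimer and H. P. Büchler, Phys. Rev. Lett. **105**, 230403 (2010); E. Sela, M. Punk, and M. Garst, Phys. Rev. B **84**, 085434 (2011).

[9] S.-A. Liao, L.-P. Yang, and J. Zhang, arXiv:2606.16128.

[10] Q.-Y. Zuo, S. Geng, S.-W. Tsai, and J. Zhang, arXiv:2606.01116.

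[11] T. Losey, J. Zhang, and S.-W. Tsai, arXiv:2510.19189.

[12] Y. Zhang, Y.-H. Wu, L. Wang, and H.-H. Tu, arXiv:2409.11046; Y. Zhang, A. Hulsch, H.-C. Zhang, W. Tang, L. Wang, and H.-H. Tu, Phys. Rev. Lett. **130**, 151602 (2023).

[13] K. Nomura, J. Phys. A **28**, 5451 (1995); K. Nomura and A. Kitazawa, J. Phys. A **31**, 7341 (1998).

[14] A. Ueda and M. Oshikawa, Phys. Rev. B **104**, 165132 (2021).

[15] S. Morita, arXiv:2611.41082.

[16] Al. B. Zamolodchikov, Int. J. Mod. Phys. A **10**, 1125 (1995); S. Lukyanov, Nucl. Phys. B **522**, 533 (1998).

[17] N. Ishibashi, Mod. Phys. Lett. A **4**, 251 (1989); I. Brunner and K. Hori, J. High Energy Phys. 07 (2004) 023.

[18] A. Kitazawa, K. Hijii, and K. Nomura, J. Phys. A **36**, L351 (2003); J. Zhang, Y. Meurice, and S.-W. Tsai, Phys. Rev. B **103**, 245137 (2021).
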